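\documentclass{article}

\usepackage{amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Approximating the cover time of a tree\\ by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige and Zeitouni proved that the expected time for a simple random walk
on an $n$-vertex tree to visit every vertex and come back to its start can
be approximated deterministically, within a factor of $1\pm\epsilon$, in
time polynomial in $n/\epsilon$. We give a short proof. The expectation is
a weighted count of the closed walks that miss some vertex. Those that
visit no vertex too often are counted exactly by a single recursion, and
the others are negligible. The running time is polynomial in $n$ and
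$\log(1/\epsilon)$. One more term in the recursion gives the cover time
without return.
\end{abstract}

\section{Introduction}

A simple random walk on a connected graph $G$ moves at each step to a
uniformly chosen neighbor of its current position. Start it at a vertex
$v$. The {\em cover time} $C_v(G)$ is the expected number of steps until
every vertex has been visited. The {\em cover and return time} $C_v^+(G)$
is the expected number of steps until, in addition, the walk is back at
$v$. Simulation estimates both quantities well, and it is natural to ask
whether the same accuracy can be reached without randomness. Feige and
Zeitouni~\cite{FZ} showed that on trees it can. This note gives a simpler
proof of their theorem.

\subsection{Related work}
\label{sec:related}

For the cover time of a general graph from the worst starting vertex,
deterministic polynomial time algorithms achieve ratios
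$O(\log n)$~\cite{Matthews}, $O((\log\log n)^2)$~\cite{KKLV} and
$O(1)$~\cite{DLP}. Prescribed starting vertices are treated
in~\cite{FR,CF}. Aghazadeh~\cite{Aghazadeh} recently showed that exact
computation on general graphs is \#P-hard.

For arbitrary accuracy on trees, the only earlier proof known to us is
that of~\cite{FZ}, which builds on work of Aldous~\cite{Aldous}. It
computes the probability that a subtree is covered within a given number
of entries into it. To cope with large degrees, it simulates the walk by a
non-Markovian walk on an auxiliary binary tree. It then caps the numbers
of entries, follows the resulting errors up the tree, and evaluates the
joint distribution of the capped numbers in several cases.

We retain from~\cite{FZ} the reduction to counting returns, the geometric
tail bound, and the plan of dynamic programming over subtrees, indexed by
a number of entries. Lemma~\ref{lem:identity} is an instance of the
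classical occupation measure identity~\cite[Chapter~2]{AF}. The bijection
in Lemma~\ref{lem:cut} is a version of the splitting of closed walks at an
edge of a tree, which Bauer and Golinelli~\cite{BG} and Khorunzhy,
Shcherbina and Vengerovsky~\cite{KSV} used to compute spectral moments of
sparse random graphs. Both lemmas are proved below.

The one fact about cover times that we quote is the spanning tree bound
of~\cite{AKLLR}: for every tree $T$ on $n$ vertices and every vertex $x$,
\begin{equation}
\label{eq:classical}
C_x(T)\le C_x^+(T)\le 2(n-1)^2<2n^2 .
\end{equation}
(Follow a depth first tour. Each of the $n-1$ edges contributes its
expected commute time, which is $2(n-1)$.)

\subsection{Our results}

We prove the main theorem of~\cite{FZ} in the following form.

\begin{theorem}
\label{thm:main}
From a tree $T$ on $n$ vertices, a vertex $v$ and a parameter
$0<\epsilon\le1$, one can deterministically compute a rational number $A$
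with
$$A\le C_v^+(T)\le(1+\epsilon)A$$
in time polynomial in $n$ and $\log(1/\epsilon)$.
\end{theorem}

In particular, $(1-\epsilon)A\le C_v^+(T)\le(1+\epsilon)A$ and the time is
polynomial in $n/\epsilon$, as stated in~\cite{FZ}. (The logarithmic
dependence on $1/\epsilon$ is implicit there too.)
By~(\ref{eq:classical}), running the algorithm with parameter
$\epsilon/(2n^2)$ gives additive error at most $\epsilon$.

The simplification comes from adding up weights of walks instead of
computing coverage probabilities. Weights factor when a single edge is
cut, whatever the degrees are, so we need no auxiliary tree or walk and no
joint distributions. Truncation merely restricts the set of walks being
counted, so the recursion is exact and no errors propagate through it.

Section~\ref{sec:algorithm} contains the entire proof.
Section~\ref{sec:extensions} derives the three extensions discussed
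in~\cite{FZ}, including the one to $C_v(T)$, which is only sketched there.

\section{The deterministic algorithm}
\label{sec:algorithm}

Assume $n\ge2$, as otherwise the answer is $0$. Let $X_0=v,X_1,\ldots$ be
the random walk, and let $d(x)$ always denote the degree of $x$ in $T$.

A {\em walk} is a sequence $W=(x_0,\ldots,x_t)$ with $t\ge0$ in which
consecutive vertices are adjacent. It has $t$ {\em steps} and makes $t+1$
{\em visits}. It is {\em closed at $x$} if $x_0=x_t=x$, and
{\em incomplete} if it misses some vertex of $T$. Its {\em weight} has one
factor for each visit:
$$w(W)=\prod_{s=0}^{t}\frac1{d(x_s)} .$$
Thus a random walk from $x_0$ begins with $W$ with probability
$d(x_t)\,w(W)$.

\begin{lemma}
\label{lem:identity}
Let $M$ be the total weight of the incomplete walks that are closed at
$v$. Then $C_v^+(T)=2(n-1)M$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which the random walk is at $v$ and has
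visited all of $T$. Put $g(y)=\sum_{t\ge0}\Pr[t<\tau,\,X_t=y]$, which is
finite by~(\ref{eq:classical}). Since $X_0=X_\tau$, the number of visits to
$y$ at times $0,\ldots,\tau-1$ equals the number at times
$1,\ldots,\tau$. By the Markov property,
$$g(y)=\sum_{t\ge0}\Pr[t<\tau,\,X_{t+1}=y]=\sum_{x\sim y}\frac{g(x)}{d(x)} .$$
So the value of $g/d$ at each vertex is the average of its values at the
neighbors, and $g/d$ is constant by the maximum principle. When $X_t=v$, we
have $t<\tau$ exactly if $(X_0,\ldots,X_t)$ is incomplete. Hence
$g(v)=d(v)M$, the constant is $M$, and
$C_v^+(T)=\sum_y g(y)=M\sum_y d(y)=2(n-1)M$.
\end{proof}

We approximate $M$ by the total weight $M_N$ of the incomplete walks that
are closed at $v$ and visit no vertex more than $N$ times, where
$$N=4n^2m,\qquad m=\lceil\log_2(8n^2/\epsilon)\rceil .$$
The algorithm outputs $A=2(n-1)M_N$. We show how to compute $M_N$, then
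bound the error, and finally bound the running time.

\subsection{Cutting one edge at a time}

Cutting an edge breaks a walk into several walks, so we count tuples of
walks. The weight of a tuple is the product of the weights of its members,
and its visits are those of all its members together. The empty tuple has
weight $1$ and makes no visits.

\begin{definition}
\label{def:Z}
Let $S$ be a subtree of $T$ with a chosen root $r$, let $a\in\{0,1\}$ and
let $k\ge0$. Consider the ordered $k$-tuples of walks in $S$, each closed
at $r$, that visit every vertex of $S$ at least $a$ times and at most $N$
times. Their total weight is denoted by $Z_a(S,k)$.
\end{definition}

Such a tuple visits $r$ at least $k$ times, so $Z_a(S,k)=0$ for $k>N$.
With $T$ rooted at $v$, the definition gives
\begin{equation}
\label{eq:difference}
M_N=Z_0(T,1)-Z_1(T,1).
\end{equation}
If $S$ is a single vertex $r$, the only $k$-tuple consists of $k$ copies of
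the walk $(r)$, so
\begin{equation}
\label{eq:base}
Z_a(\{r\},k)=
\begin{cases}
d(r)^{-k}&\text{if }a\le k\le N,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For larger $S$, pick any neighbor $c$ of $r$ in $S$. Deleting the edge
$\{r,c\}$ splits $S$ into a subtree $S_r$ rooted at $r$ and a subtree $S_c$
rooted at $c$. Recall that $\binom{k+i-1}{i}$ counts the sequences of $k$
nonnegative integers with sum $i$. For $k=0$ it is $1$ if $i=0$, and $0$
otherwise.

\begin{lemma}
\label{lem:cut}
For $0\le k\le N$,
\begin{equation}
\label{eq:cut}
Z_a(S,k)=\sum_{i=0}^{N-k}\binom{k+i-1}{i}\,Z_a(S_c,i)\,Z_a(S_r,k+i).
\end{equation}
\end{lemma}

\begin{proof}
Take $k$ walks in $S$, each closed at $r$. Let the $j$th walk step $i_j$
times from $c$ to $r$, and put $i=i_1+\cdots+i_k$. Break the walks at every
step along $\{r,c\}$, in either direction. No other edge joins $S_r$ to
$S_c$, so the $j$th walk falls into $i_j+1$ walks in $S_r$ closed at $r$,
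alternating with $i_j$ walks in $S_c$ closed at $c$. Listing the pieces in
order gives a $(k+i)$-tuple in $S_r$ and an $i$-tuple in $S_c$.

Conversely, any two such tuples and any sequence $(i_1,\ldots,i_k)$ with
sum $i$ come from exactly one $k$-tuple. Its first walk alternates the
first $i_1+1$ pieces in $S_r$ with the first $i_1$ pieces in $S_c$, and so
on.

Every visit lies in exactly one piece. Hence the weight of the $k$-tuple is
the product of the weights of the two tuples, and it obeys the bounds on
visits exactly when both of them do. Now sum over $i$, noting that the
terms with $k+i>N$ vanish.
\end{proof}

Equations~(\ref{eq:difference}), (\ref{eq:base}) and~(\ref{eq:cut}) are the
whole algorithm.

\subsection{Discarding the long walks}
\label{sec:tail}

Let $\sigma$ be the first time by which the random walk has visited all of
$T$. By~(\ref{eq:classical}) and Markov's inequality, a block of $4n^2$
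steps covers $T$ with probability at least $1/2$, wherever it starts. Hence
$\Pr[\sigma>4n^2j]\le2^{-j}$ for every integer $j\ge0$, and
\begin{equation}
\label{eq:tail}
\sum_{t\ge N}\Pr[\sigma>t]\le4n^2\sum_{j\ge m}2^{-j}=8n^22^{-m}\le\epsilon .
\end{equation}
A walk counted in $M$ but not in $M_N$ makes more than $N$ visits, so it
has at least $N$ steps. The incomplete walks closed at $v$ with $t$ steps
have total weight $\Pr[\sigma>t,\,X_t=v]/d(v)$. Therefore
$$0\le M-M_N\le\frac{\epsilon}{d(v)}\le\epsilon M_N ,$$
where the last inequality holds because $M_N$ counts the walk $(v)$.
Multiplying by $2(n-1)$ and using Lemma~\ref{lem:identity} gives
$A\le C_v^+(T)\le(1+\epsilon)A$.

\subsection{Computation with integers}
\label{sec:integers}

Starting from $T$, the recursion cuts each edge once. For each cut and each
$a$, it computes $N+1$ values by~(\ref{eq:cut}). With the binomial
coefficients taken from Pascal's triangle, this is $O(nN^2)$ arithmetic
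operations in all.

Store $Z_a(S,k)$ multiplied by $\prod_{x\in S}d(x)^N$, and divide only at
the end. As $S_r$ and $S_c$ partition the vertices of $S$, the stored
values also satisfy~(\ref{eq:cut}). For a single vertex they are integers
between $0$ and $n^N$. The coefficients in~(\ref{eq:cut}) add up to
$\binom Nk\le2^N$. By induction, the stored values for a subtree with $s$
vertices are integers between $0$ and $2^{N(s-1)}n^{Ns}$, so they have
$O(nN\log n)$ bits. Since $N=O(n^2\log(n/\epsilon))$, the running time is
polynomial in $n$ and $\log(1/\epsilon)$. This proves
Theorem~\ref{thm:main}.

\section{Extensions}
\label{sec:extensions}

Each of the following needs only a small change to the argument.

\subsection{Markov chains on trees}

Let a Markov chain on $T$ have rational transition probabilities $p(x,y)$,
positive exactly when $x$ and $y$ are adjacent, and let $\pi$ be its
stationary distribution. Redefine the weight of a walk as the product of
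the probabilities of its steps. In the proof of Lemma~\ref{lem:identity} we
now have $g(y)=\sum_xg(x)p(x,y)$ and $g(v)=M$. So $g$ is a multiple of
$\pi$, and the cover and return time is $C^+=M/\pi(v)$.

In~(\ref{eq:base}), replace $d(r)^{-k}$ by $1$. In~(\ref{eq:cut}), multiply
the $i$th term by $(p(r,c)p(c,r))^i$ to account for the removed steps. If
$q$ is a common denominator of the transition probabilities, scaling the
values for an $s$-vertex subtree by $q^{2N(s-1)}$ makes them integers of
length polynomial in $N$ and the input length.

In the choice of $N$ and in~(\ref{eq:tail}), replace $2n^2$ by
$\lceil H\rceil$, where $H$ is the sum of the expected commute times of the
edges. A depth first tour shows that $H$ bounds the cover time from every
vertex. Both $H$ and $\pi$ are found by solving linear equations. Also
$H\le(n-1)C^+$, because covering and returning requires a commute across
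each edge. As before, $0\le M-M_N\le\epsilon\le\epsilon M_N$. We obtain a
$(1+\epsilon)$-approximation in time polynomial in the input length, $C^+$
and $\log(1/\epsilon)$.

\subsection{Covering a subset of the vertices}

Suppose that only a set $U\not\subseteq\{v\}$ must be visited before the
return to $v$. Call a walk incomplete if it misses a vertex of $U$, and
define $\tau$ and $\sigma$ accordingly. In Definition~\ref{def:Z}
and~(\ref{eq:base}), impose the lower bound $a$ only at vertices of $U$.
The rest of Section~\ref{sec:algorithm} is unchanged.

\subsection{The cover time without return}

\begin{theorem}
\label{thm:cover}
Theorem~\ref{thm:main} also holds with $C_v(T)$ in place of $C_v^+(T)$.
\end{theorem}

\begin{proof}
For $k\ge1$, define $Y_a(S,k)$ as in Definition~\ref{def:Z}, with two
changes: the last walk starts at $r$ but may end at any vertex $x$ of $S$,
and the weight of the tuple is multiplied by $d(x)$. Then
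$Y_a(\{r\},k)=d(r)Z_a(\{r\},k)$, and for $1\le k\le N$,
\begin{multline*}
Y_a(S,k)=\sum_{i=0}^{N-k}\binom{k+i-1}{i}
\Big(Z_a(S_c,i)\,Y_a(S_r,k+i)\\
+Y_a(S_c,i+1)\,Z_a(S_r,k+i)\Big).
\end{multline*}
To see this, cut as in Lemma~\ref{lem:cut}, with $i_j$ still counting the
steps from $c$ to $r$. If the last walk ends in $S_r$, the only change is
that the last piece in $S_r$ has a free endpoint. This gives the first
product. If it ends in $S_c$, all $k+i$ pieces in $S_r$ are closed, and the
$i$ closed pieces in $S_c$ are followed by one with a free endpoint. This
gives the second product.

Output $A=Y_0(T,1)-Y_1(T,1)$. This is the sum of the probabilities of the
incomplete walks from $v$ that visit no vertex more than $N$ times, and it
is at least $1$ because of the walk $(v)$. The sum over all incomplete
walks from $v$ is $\sum_{t\ge0}\Pr[\sigma>t]=C_v(T)$. The omitted walks
have at least $N$ steps, so~(\ref{eq:tail}) gives
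$0\le C_v(T)-A\le\epsilon\le\epsilon A$. The running time is bounded as in
Section~\ref{sec:integers}, with the same scaling and with the coefficients
now adding up to at most $2^{N+1}$.
\end{proof}

\end{document}
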